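\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Nat}{\mathbb N}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\rin}{\mathsf{in}}
\newcommand{\rout}{\mathsf{out}}
\newcommand{\rpr}{\mathsf{pr}}
\newcommand{\rsub}{\mathsf{sub}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\NNEXP}{\textsc{2NExpTime}}

\title{The Complexity of Enriched $\mu$-Calculi, Program by Program}
\author{Claude}
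\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding inverse programs, graded modalities and nominals to the $\mu$-calculus makes satisfiability undecidable. Bonatti, Lutz, Murano and Vardi showed that it is \EXP-complete when one of the three constructs is banned from the whole formula. We show that it suffices for each atomic program to avoid one of them, not necessarily the same one. Decidability survives even if a program uses all three, provided that no least fixpoint recurses along it, and this is exactly where it ends. More precisely, we classify all fragments obtained by granting inverses, counting, nominals and least-fixpoint recursion program by program. Each is complete for one of \EXP, \NEXP, \NNEXP, $\Sigma^0_1$ and $\Sigma^1_2$, with numbers coded in binary. In particular, the fully enriched $\mu$-calculus is $\Sigma^1_2$-complete.
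\end{abstract}

\section{Introduction}

The $\mu$-calculus \cite{Koz83} supplies modal logic with recursion. Description logics, including those behind the ontology language OWL, supply it with three other things: \emph{inverse programs}, which follow edges backwards, \emph{graded modalities}, which count neighbours, and \emph{nominals}, which name single states. Either extension is decidable. Their combination, the \emph{fully enriched $\mu$-calculus}, is not \cite{BP04}.

Completing a line of work that includes \cite{Var98,CGL99,SV01,KSV02}, Bonatti, Lutz, Murano and Vardi \cite{BLMV08} proved that satisfiability becomes \EXP-complete when any one of the three constructs is removed. This restriction is global. It excludes a formula that has a nominal, counts along a program $a$ and inverts a different program $b$. It also excludes the fixpoint-free description logic $\mathcal{ALCOIQ}$, which is \NEXP-complete \cite{Tob00,PH05}.

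In this paper we impose the restrictions on each program separately. Call a program \emph{counted} if it carries a non-zero grade, \emph{hybrid} if a nominal lies in its scope or in that of its inverse, and \emph{inductive} if a least fixpoint recurses along it. Call it \emph{critical} if it is counted and hybrid and its inverse is used, so that it involves all three constructs. We determine the complexity of satisfiability for every way of distributing these features among the programs. Figure~\ref{fig:results} shows the outcome.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|p{9.8cm}|c|}
\hline
& First condition that applies & Complete for\\
\hline
(1) & no program is critical & \EXP\\
(2) & no hybrid program is inductive & \NEXP\\
(3) & no critical program, and no inverse of one, is inductive & \NNEXP\\
(4) & no inverse of a critical program is inductive & $\Sigma^0_1$\\
(5) & none of the above & $\Sigma^1_2$\\
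\hline
\end{tabular}
\caption{The classification. The three decidable calculi of \cite{BLMV08} fall under (1), $\mathcal{ALCOIQ}$ under (2), and the fully enriched $\mu$-calculus under (5).}
\label{fig:results}
\end{figure}

Case (1) strengthens the main theorem of \cite{BLMV08} by exchanging two quantifiers: ``some construct is avoided by all programs'' becomes ``every program avoids some construct''. Case (3) gives one decidable logic that contains the three calculi and $\mathcal{ALCOIQ}$. It allows greatest fixpoints along all programs and arbitrary alternation. Case (4) shows that its hypothesis cannot be relaxed: the hybrid graded $\mu$-calculus becomes undecidable as soon as one adds ungraded inverse modalities outside all fixpoints. Case (5) gives the exact degree of the undecidability found in \cite{BP04}.

Work since \cite{BLMV08} has gone in other directions. Calvanese, Eiter and Ortiz \cite{CEO09} carry the same three-way split over to description logics with regular roles. Hausmann and Schr\"oder \cite{HS22} extend the \EXP{} bound for the graded $\mu$-calculus to arithmetic modalities. Jung, Lutz and Zeume \cite{JLZ20} admit all three constructs together with restricted forms of transitive closure in place of fixpoints. Herrmann, Peth and Rudolph \cite{HPR23} decide the fully enriched calculus, with global Presburger constraints, over a restricted class of ``tame'' structures. Closest in spirit to case (3), Kotek, Veith and Zuleger \cite{KVZ15} combine two-variable counting logic with monadic second-order logic over finite structures, where the second-order part sees only a reduct of bounded tree-width. Our results place no condition on the models.

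Our upper bounds follow the forest-and-automata approach of \cite{SV01,BLMV08}, but the nominals no longer suffice as roots. Promoting further states to roots is an idea from description logic \cite{HS07,RG10}. The new task is to find a set of roots for which unravelling preserves least fixpoints. In case (3) this set may be doubly exponential, so we also need an algorithm whose running time depends only polynomially on the number of roots. For the lower bounds, the main device is a set that two least fixpoints order in opposite directions. On such a set one can say that a path returns to its starting point, and hence define a grid.

Section~\ref{sec:logic} defines the fragments and states the main theorem. Section~\ref{sec:forest} proves the forest model properties. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds. The automata construction is deferred to Section~\ref{sec:automata}, and Section~\ref{sec:concl} concludes.

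\section{Enriched $\mu$-calculi and profiles}\label{sec:logic}

Fix a finite set $\mathsf{Prog}$ of atomic programs. A \emph{program} is an atomic program $a$ or its inverse $a^-$. We put $a^{--}=a$ and $X^-=\{\alpha^-\mid\alpha\in X\}$. Formulas are given by
\[
\varphi::=\mathsf{true}\mid\mathsf{false}\mid p\mid\neg p\mid o\mid\neg o\mid y\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\dia{k,\alpha}\varphi\mid[k,\alpha]\varphi\mid\mu y.\varphi\mid\nu y.\varphi ,
\]
where $p$ is a proposition, $o$ a nominal, $y$ a variable, $\alpha$ a program, and the \emph{grade} $k\in\Nat$ is written in binary. Grade $0$ is omitted.

A Kripke structure interprets propositions by sets of states, nominals by singletons, each $a$ by a binary relation, and $a^-$ by its converse. The \emph{diamond} $\dia{k,\alpha}\psi$ holds at a state if more than $k$ of its $\alpha$-successors satisfy $\psi$. The \emph{box} $[k,\alpha]\psi$ holds if at most $k$ of them fail $\psi$. Both are called \emph{$\alpha$-modalities}. Fixpoints have their usual meaning. A sentence is \emph{satisfiable} if it holds at some state of some, possibly infinite, structure.

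Let $Q$ be the set of occurrences of subformulas in a sentence $\varphi$. The \emph{formula graph} on $Q$ has an edge from each formula to its immediate subformulas, and from each variable to the fixpoint formula that binds it. We write $q^\circ$ for the body of a modality $q$. Every closed walk in this graph has an outermost formula, which is a fixpoint formula. A modality is \emph{inductive} if it lies on a closed walk whose outermost formula is a $\mu$-formula. In $\varphi$, a program $\alpha$ is
\begin{itemize}
\item \emph{used} if there is an $\alpha$-modality;
\item \emph{counted} if some $\alpha$-modality has a positive grade;
\item \emph{inductive} if some $\alpha$-modality is inductive;
\item \emph{hybrid} if some $o$ or $\neg o$ is reachable in the formula graph from an $\alpha$-modality or an $\alpha^-$-modality.
\end{itemize}

A \emph{profile} is a tuple $\Pi=(U,C,I,H)$ of sets of programs with $U\neq\emptyset$, $C\cup I\subseteq U$ and $H=H^-$. The logic $L_\mu(\Pi)$ consists of the sentences whose used, counted, inductive and hybrid programs lie in $U$, $C$, $I$ and $H$, respectively. The set of \emph{critical} programs of $\Pi$ is
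\[
G=C\cap H\cap U^- .
\]

\begin{exa}
The full graded, full hybrid and hybrid graded $\mu$-calculi of \cite{BLMV08} are covered by $H=\emptyset$, by $C=\emptyset$ and by $U=\mathsf{Prog}$, respectively. In each case $G=\emptyset$. In
\[
\nu y.\bigl([1,a]\mathsf{false}\wedge\dia{a^-}y\wedge\mu z.(o\vee\dia{b}z\vee\dia{b^-}z)\bigr)
\]
the program $a$ is critical, and only $b$ and $b^-$ are inductive.
\end{exa}

\begin{thm}\label{thm:main}
For every profile $\Pi$, satisfiability in $L_\mu(\Pi)$ is
\begin{enumerate}[\rm(1)]
\item \EXP-complete if $G=\emptyset$;
\item \NEXP-complete if $G\neq\emptyset$ and $I\cap H=\emptyset$;
\item \NNEXP-complete if $G\neq\emptyset$, $I\cap H\neq\emptyset$ and $I\cap(G\cup G^-)=\emptyset$;
\item $\Sigma^0_1$-complete if $I\cap G\neq\emptyset$ and $I\cap G^-=\emptyset$;
\item $\Sigma^1_2$-complete if $I\cap G^-\neq\emptyset$.
\end{enumerate}
The lower bounds need at most one nominal and no grade above $1$.
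\end{thm}

Since $G\cup G^-\subseteq H$, exactly one case applies. Our algorithms depend only on the case, so the upper bounds also hold when $\mathsf{Prog}$ and $\Pi$ are read off from the input sentence.

\begin{cor}
Satisfiability in $L_\mu(\Pi)$ is undecidable if and only if, for some atomic program $a$, the set $\{a,a^-\}$ is contained in both $U$ and $H$ and meets both $C$ and $I$.
\end{cor}

\section{Forest model properties}\label{sec:forest}

Fix a sentence $\varphi\in L_\mu(\Pi)$ of length $n$. Symbols that do not occur in $\varphi$ are ignored. Let $B\le 2^{O(n)}$ be the sum of $k+1$ over all its modalities, where $k$ is the grade. Let $Q_0\subseteq Q$ consist of the formulas from which no $o$ or $\neg o$ is reachable. Then $Q_0$ is closed under successors and contains all $\alpha$-modalities with $\alpha\notin H$.

\subsection{Markings}

We assign a \emph{priority} $\Omega(q)$ to each $q\in Q$. A fixpoint formula properly contained in $i-1$ others has priority $2i-1$ if it is a $\mu$-formula and $2i$ if it is a $\nu$-formula. Modalities that are not inductive have priority $0$. All other formulas have priority $2n$. An infinite walk is \emph{good} if the least priority that it sees infinitely often is even.

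The formulas that a walk visits infinitely often form a closed walk. If the outermost one is a $\mu$-formula, none of them has priority $0$. Hence a walk is good exactly if its outermost recurring formula is a $\nu$-formula, which is the usual winning condition of the evaluation game.

A \emph{type} is a subset of $Q$ together with a choice of one disjunct for each disjunction in it. The \emph{local successors} of a non-modal member are the chosen disjunct, if it is a disjunction, and otherwise all its successors in the formula graph. A type must be closed under local successors and must not contain $\mathsf{false}$. There are $2^{O(n)}$ types.

An \emph{arc} of a structure is a triple $e=(w,\alpha,u)$ where $u$ is an $\alpha$-successor of $w$. Its \emph{reverse} is $\bar e=(u,\alpha^-,w)$. A \emph{marking} gives each state $w$ a type $\tp(w)$. It gives each arc $e=(w,\alpha,u)$ a \emph{mark} $\mk(e)$, which is a set of $\alpha$-modalities $q\in\tp(w)$ with $q^\circ\in\tp(u)$. For every state $w$ we require:
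\begin{enumerate}[(M1)]
\item the literals in $\tp(w)$ are true at $w$;
\item each $\dia{k,\alpha}\psi\in\tp(w)$ is in the mark of exactly $k+1$ arcs leaving $w$;
\item each $[k,\alpha]\psi\in\tp(w)$ is missing from the mark of at most $k$ of the $\alpha$-arcs leaving $w$.
\end{enumerate}

A \emph{position} is a pair $(w,q)$ with $q\in\tp(w)$, and has the priority of $q$. There is a \emph{step} from $(w,q)$ to $(w,q')$ if $q'$ is a local successor of $q$, and to $(u,q^\circ)$ if $q\in\mk(w,\alpha,u)$. The marking is \emph{sound} if all infinite paths of steps are good.

A sound marking is a positional winning strategy in the evaluation game, written out together with a set of positions closed under it. So the following is the standard game semantics of the $\mu$-calculus \cite{SE89,EJ91}; see \cite{KSV02} and \cite[Section~3]{BLMV08} for graded modalities.

\begin{fact}\label{fact:game}
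The sentence $\varphi$ holds at a state $w$ of a structure if and only if the structure has a sound marking with $\varphi\in\tp(w)$.
\end{fact}

We use a componentwise form of the signatures of \cite{SE89}. Given maps $\rho_1,\dots,\rho_n$ from positions to ordinals, call a pair $(z,z')$ of positions \emph{decreasing} if $\rho_i(z)\ge\rho_i(z')$ whenever $2i-1\le\Omega(z)$, with strict inequality when $2i-1=\Omega(z)$. This is no condition at all when $\Omega(z)=0$. The maps form a \emph{ranking} if every step is decreasing.

\begin{lem}\label{lem:rank}
A marking is sound if and only if it has a ranking.
\end{lem}

\begin{proof}
Given a ranking, no path has least recurring priority $2i-1$, because along it $\rho_i$ would eventually never rise and would drop infinitely often. Conversely, relate $z$ to $z'$ if some non-empty path from $z$ to $z'$ has least priority $2i-1$, not counting its last position. In a sound marking this relation has no infinite chain. Its ordinal rank function serves as $\rho_i$.
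\end{proof}

\subsection{Unravelling around a core}

An \emph{$\ell$-forest marking} is a marked structure whose states are arranged in at most $\ell$ trees such that:
\begin{enumerate}[(F1)]
\item every nominal names a root, and some root has $\varphi$ in its type;
\item each state has at most $B$ children, and one designated \emph{tree arc} to each of them;
\item apart from tree arcs and their reverses, there are only arcs between roots, arcs from non-roots to roots, called \emph{links}, and reverses of links;
\item at most $B$ links leave each state, and the mark of a reversed link $(r,\alpha,x)$ is the set of all $\alpha$-boxes in $\tp(r)$.
\end{enumerate}
By (F4), reversed links count for neither (M2) nor (M3).

\begin{thm}\label{thm:forest}
If $\varphi$ is satisfiable, then it has a sound $\ell$-forest marking
\begin{enumerate}[\rm(a)]
\item with $\ell\le n+1$, if $G=\emptyset$;
\item with $\ell\le 2^{2^{O(n)}}$, if $I\cap(G\cup G^-)=\emptyset$;
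\item for some finite $\ell$, if $I\cap G^-=\emptyset$.
\end{enumerate}
\end{thm}

Start with a structure $K_0$, a sound marking with $\varphi\in\tp(w_0)$, and a ranking. Let $N_0$ consist of $w_0$ and the states named by nominals. Let $K$ be the disjoint union of $K_0$ and a \emph{spare copy} of $K_0$. In the copy no nominal holds, all types and marks are intersected with $Q_0$, and ranks are kept. Then $K$ is again marked and ranked.

Call an arc $(w,\alpha,u)$ \emph{needed} if its mark contains a diamond, and \emph{exceptional} if its mark omits an $\alpha$-box of $\tp(w)$. At most $B$ arcs of either kind leave any state. An arc is \emph{tight} if it is exceptional and its reverse is needed. The program of a tight arc lies in $C\cap U^-$.

Tight arcs are the obstacle to unravelling. If $e=(u,\gamma,w)$ is tight, every copy of $w$ needs a neighbour like $u$, but $u$ itself may be unable to serve more than one copy. We say that an arc $e'=(u',\gamma,w')$ is a \emph{substitute} for $e=(u,\gamma,w)$ if
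\begin{enumerate}[(S1)]
\item for all $q\in\mk(e')$, we have $q^\circ\in\tp(w)$ and $\bigl((u',q),(w,q^\circ)\bigr)$ is decreasing;
\item for all $q\in\mk(\bar e)$, we have $q^\circ\in\tp(u')$ and $\bigl((w,q),(u',q^\circ)\bigr)$ is decreasing.
\end{enumerate}
Every arc is a substitute for itself. A \emph{core} is a finite set $N\supseteq N_0$ of states of $K_0$ such that every tight arc from $N$ to a state outside $N$ has a substitute in $K$ whose source is outside $N$.

\begin{lem}\label{lem:unravel}
If $N$ is a core, then $\varphi$ has a sound $|N|$-forest marking.
\end{lem}

\begin{proof}
The roots are the states in $N$, with all arcs and marks that $K$ has between them. Every state $x$ that we construct has an origin $\tau(x)$ in $K$, from which it takes its propositions, type and ranks. A root is its own origin. A non-root $x$ has its origin outside $N$. It also comes with an arc $\up(x)$ of $K$ that leaves $\tau(x)$; this is the arc represented by the arc from $x$ to its parent.

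Let $x$ have origin $w$. Consider each needed arc $f=(w,\alpha,u)$, except $\up(x)$ if $x$ is a non-root, and except the arcs into $N$ if $x$ is a root.
\begin{itemize}
\item If $u\in N$ and $\bar f$ is not exceptional, add the link $(x,\alpha,u)$ with mark $\mk(f)$. Mark its reverse as in (F4). This mark is a subset of $\mk(\bar f)$.
\item Otherwise choose a substitute $e'=(u',\alpha^-,w')$ for $\bar f$ with $u'\notin N$. If $u\notin N$, take $e'=\bar f$. If $u\in N$, then $\bar f$ is tight and $w\notin N$, so the core provides $e'$. Add a new child $y$ of $x$ with $\tau(y)=u'$ and $\up(y)=e'$. Mark the tree arc $(x,\alpha,y)$ with $\mk(f)$ and its reverse with $\mk(e')$.
\end{itemize}

No arc is created twice. Indeed, different links from $x$ come from different arcs $f$. If the parent of $x$ is a root $r$ and the arc to it is $(x,\alpha,r)$, then $\up(x)=(w,\alpha,r)$, and this arc was excluded.

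Thus the arcs leaving $x$, other than reversed links, correspond injectively to arcs leaving $\tau(x)$. The correspondence preserves programs and marks and covers all needed arcs. This gives (M2) and (M3). Condition (M1) holds because no nominal names the origin of a non-root. By (S1) and (S2), all marks are legal and all steps are decreasing. So the marking is sound by Lemma~\ref{lem:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We have to find a core. If the program $\gamma$ of an arc of $K_0$ is not in $H$, all $\gamma$- and $\gamma^-$-modalities lie in $Q_0$, so the spare copy of the arc is a substitute for it. It remains to treat the tight arcs of $K_0$ whose program is in $G$. Call these \emph{critical arcs}. In case (a) there are none, and $N_0$ is a core.

Now assume $I\cap G^-=\emptyset$. The \emph{colour} of a critical arc $e=(u,\gamma,w)$ is $(\tp(u),\gamma,\mk(e))$. For a critical arc $e'=(u',\gamma,w')$, write $e\preceq e'$ if the colours agree and $\rho_i(u,q)\le\rho_i(u',q)$ for all $i$ and all inductive $q\in\mk(e)$. Then $e'$ is a substitute for $e$. Condition (S1) holds because raising the ranks of the first position keeps a pair decreasing, and non-inductive modalities have priority $0$. Condition (S2) holds because $\tp(u')=\tp(u)$ and all $\gamma^-$-modalities have priority $0$.

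In case (b), $e\preceq e'$ just means that the colours agree. Let $N_{j+1}$ be $N_j$ together with the targets of the critical arcs that start in $N_j$. Let $E_j$ be the set of colours of critical arcs that start outside $N_j$. The sets $E_j$ decrease, so $E_j=E_{j+1}$ for some $j\le 2^{O(n)}$. A critical arc that ends outside $N_{j+1}$ starts outside $N_j$. Its colour is therefore in $E_{j+1}$, and it has a substitute starting outside $N_{j+1}$. Hence $N_{j+1}$ is a core, of size at most $(n+1)(B+1)^{j+1}$.

In case (c), call a critical arc $e$ \emph{rare} if only finitely many critical arcs $e'$ satisfy $e\preceq e'$. The relation $\preceq$ compares a colour from a finite set and finitely many ordinals. So every infinite sequence of distinct critical arcs has an infinite $\preceq$-ascending subsequence, whose first member is not rare. Hence there are only finitely many rare arcs. Let $N$ consist of $N_0$ and their targets. A critical arc that ends outside $N$ has infinitely many critical substitutes, and at most $B|N|$ of these start in $N$. Thus $N$ is a core.
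\end{proof}

\section{Upper bounds}\label{sec:upper}

The following theorem is proved in Section~\ref{sec:automata}.

\begin{thm}\label{thm:algo}
Given $\varphi$ and $\ell\ge1$, the existence of a sound $\ell$-forest marking can be decided by guessing $(n+\ell)^{O(1)}$ bits and then computing deterministically for time $(\ell+1)^{n^{O(1)}}$.
\end{thm}

\subsection{Cases (1), (3), (4) and (5)}

By Fact~\ref{fact:game}, a sentence with a sound forest marking is satisfiable. We combine Theorems~\ref{thm:forest} and~\ref{thm:algo}. In case (1), take $\ell=n+1$ and try all guesses; this takes exponential time. In case (3), take $\ell=2^{2^{O(n)}}$; this gives \NNEXP. In case (4), try $\ell=1,2,\dots$ in turn; this gives $\Sigma^0_1$.

For case (5), restrict a sound marking to the states reachable from $N_0$ along needed arcs. The result is a countable sound marking. So $\varphi$ is satisfiable if and only if there is a marked structure on a subset of $\Nat$, with $\varphi$ in some type, all of whose infinite paths are good. This is a $\Sigma^1_2$ statement.

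\subsection{Case (2)}

Here the core may be too large to guess. We treat the programs outside $H$ with automata and those in $H$ with two-variable logic.

Call a type $t$ \emph{feasible} if there is a tree of degree at most $B$, having only tree arcs and their reverses, with types and marks such that:
\begin{itemize}
\item the root has type $t$, and all other types are contained in $Q_0$;
\item no arc at the root has its program in $H$;
\item (M1)--(M3) hold, except that at the root we ignore the literals and the modalities with programs in $H$;
\item all infinite paths of steps are good.
\end{itemize}
The next lemma is also proved in Section~\ref{sec:automata}.

\begin{lem}\label{lem:feasible}
Given $\varphi$ and $t$, feasibility is decidable in exponential time.
\end{lem}

A \emph{skeleton} is a structure whose arcs all have programs in $H$, with types and marks such that all types are feasible, some type contains $\varphi$, (M1) holds, and (M2) and (M3) hold for the programs in $H$. No soundness is required.

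\begin{lem}
If $I\cap H=\emptyset$, then $\varphi$ is satisfiable if and only if it has a skeleton.
\end{lem}

\begin{proof}
Take a sound marking and a state $w$. Unravel the structure from $w$ along needed arcs, never following the reverse of the arc just taken, and using only programs outside $H$ in the first step. Intersect all marks, and all types except that of the root, with $Q_0$. This tree shows that $\tp(w)$ is feasible. So deleting the arcs with programs outside $H$ from the original marking leaves a skeleton.

Conversely, attach to each state of a skeleton a tree witnessing that its type is feasible. The result satisfies (M1)--(M3). An infinite path either stays in one tree from some point on, or crosses arcs of the skeleton infinitely often. In the first case it is good by feasibility. In the second it sees priority $0$ infinitely often, since $I\cap H=\emptyset$.
\end{proof}

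Satisfiability of two-variable first-order logic with counting quantifiers in binary is in \NEXP{} \cite{PH05}. We describe skeletons by a sentence of polynomial size in this logic. Types are stored in unary predicates, including one predicate $P_q$ for each $q\in Q$. Each nominal holds at exactly one state. Suitable marks exist if and only if, for all $\alpha\in H$,
\begin{align*}
&\forall x\,\bigl(P_q(x)\to\exists^{>k}y\,(\alpha(x,y)\wedge P_{q^\circ}(y))\bigr)&&\text{for } q=\dia{k,\alpha}q^\circ,\\
&\forall x\,\bigl(P_q(x)\to\exists^{\le k}y\,(\alpha(x,y)\wedge\neg P_{q^\circ}(y))\bigr)&&\text{for } q=[k,\alpha]q^\circ .
\end{align*}

The only other condition that is not immediate is feasibility. By Lemma~\ref{lem:feasible} and \cite{CKS81}, it is decided by an alternating polynomial-space machine all of whose computations halt. Add a second sort of elements, each storing a configuration in polynomially many unary predicates. With two variables we can say that for every state the initial configuration on its type is present, that every existential configuration has some successor present, that every universal one has all its successors present, and that no rejecting configuration is present. This can be arranged exactly if all types of states are feasible. Hence case (2) is in \NEXP.

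\section{Lower bounds}\label{sec:lower}

Let $\alpha\in U$. Satisfiability of $\psi\wedge\nu y.(\chi\wedge[\alpha]y)$, for basic modal formulas $\psi,\chi$ over $\alpha$, is \EXP-hard \cite{FL79}. These sentences lie in $L_\mu(\Pi)$, which settles case (1). For the other cases we fix a critical program $\gamma\in G$, with $\gamma\in I$ in case (4) and $\gamma^-\in I$ in case (5).

\subsection{Specifications}

It is convenient to work with relational structures that have a constant $o$, unary predicates, and any number of binary relations. Each relation symbol $r$ is assigned a \emph{carrier} $\theta_r\in U\cap H$. Unless stated otherwise, the carrier is $\gamma$. A \emph{specification} is a finite set of axioms of three kinds.
\begin{enumerate}[({A}1)]
\item A fixpoint-free, ungraded modal formula holds at all elements. It may use $o$, and it may use $r^-$ if $\theta_r=\gamma$.
\item A relation with carrier $\gamma$ is a partial function.
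\item $\wf(E)$: the relation $E$ has no infinite path. Here $E$ is a regular expression built from tests $P$ and $\bar P$ for unary predicates and their complements, symbols $r$ with $\theta_r\in I$, and symbols $r^-$ with $\theta_r^-\in I$.
\end{enumerate}
Relations are composed from left to right. Axioms (A3) are the negated repetition formulas of \cite{Str82}. In each of our reductions the expressions $E$ are fixed.

\begin{lem}\label{lem:spec}
A specification with fixed expressions can be translated in polynomial time into an equisatisfiable sentence of $L_\mu(\Pi)$ with one nominal and no grade above $1$.
\end{lem}

\begin{proof}
We use $o$ as a spy point \cite{BS95}. Take fresh propositions $p$ and $p_r$, and let $\el=p\wedge\dia{\gamma}o$. A Kripke structure represents the relational structure whose elements are the states satisfying $\el$, and in which $r$ holds of $(x,x')$ if there is a $\theta_r$-path $x,z,x'$ with $p_r$ true at $z$. Accordingly, translate $\dia{r}\psi$ as
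\[
\dia{\theta_r}\bigl(p_r\wedge\dia{\theta_r}(\el\wedge\psi)\bigr).
\]
Translate $[r]\psi$ dually, and treat $r^-$ in the same way with $\theta_r^-$. This takes care of (A1). Translate (A2) as $[1,\gamma]\neg p_r\wedge[\gamma](\neg p_r\vee[1,\gamma]\mathsf{false})$. Translate $\wf(E)$ as $\mu y.[E]y$, expanding $[E]$ as in dynamic logic, with $[F^*]\psi=\nu z.(\psi\wedge[F]z)$. If $\xi$ is the conjunction of the translated axioms, the sentence is
\[
o\wedge\el\wedge[\gamma^-](\neg p\vee\xi).
\]
Only $\gamma$ is counted, and all programs used are in $U\cap H$. The only modalities on closed walks are those over $\theta_r$ or $\theta_r^-$ that stand for symbols $r$ or $r^-$ of some $E$. So the sentence is in $L_\mu(\Pi)$.

Every model of the sentence represents a model of the specification. Conversely, take a model of the specification. Label its elements with $p$, join each of them to $o$ by a $\gamma$-edge, and replace every $r$-edge by a $\theta_r$-path through a new state labelled $p_r$. The sentence then holds at $o$.
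\end{proof}

We use the following form of the domino problem. The machines are assumed to be in the normal form called \emph{simple} in \cite{BGG97}, which is no restriction for our purposes.

\begin{fact}[{\cite[Theorem~6.1.2]{BGG97}}]\label{fact:domino}
For every nondeterministic Turing machine $M$ there are a finite set of tiles, with horizontal and vertical compatibility relations, and a linear-time map from inputs $x$ to words $D_x$ of tiles, such that the following holds. If $M$ accepts $x$ within time and space $T$, then every $m\times m$ torus with $m>T+2$ has a tiling whose first row starts with $D_x$. If $M$ does not accept $x$, then no finite torus has such a tiling.
\end{fact}

Let $A$ be a definable set with relations $h$ and $v$ on it. The \emph{tiling axioms} say that each element of $A$ has exactly one tile and that tiles are compatible along $h$ and $v$. They also say, through a fresh relation from $o$, that some element of $A$ starts an $h$-path spelling $D_x$. Suppose that they hold, that $A$ is finite, and that $h$ and $v$ are commuting permutations of $A$. Applying $h^iv^j$ to the starting element pulls the tiles back to a finite torus, so $M$ accepts $x$.

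\paragraph{Case (2).} We adapt the argument of \cite{Tob00}. Let $M$ run in exponential time, and choose $j$ polynomial in $|x|$ such that $m=2^j$ is large enough for Fact~\ref{fact:domino}. Each element stores $2j$ bits, read both as one number and as a pair of coordinates. Only $o$ has number $0$. A partial function $f$ increments the number, and every element with a non-zero number has an $f$-predecessor. By induction, no number occurs twice. Total relations $h$ and $v$ increment one coordinate modulo $m$ and keep the other. These are axioms (A1) and (A2) of polynomial size, and they define the $m\times m$ torus. Adding the tiling axioms gives \NEXP-hardness.

\subsection{Rulers}

For expressions $S$ and $T$, let $\ord(S,T)$ be the axiom $\wf(S+TS)$, and write $x\succ y$ for $(x,y)\in S^+$. The axiom implies:
\begin{enumerate}[(O1)]
\item there is no infinite sequence $x_0\succ x_1\succ\cdots$, so $\succ$ is a strict partial order;
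\item if $(x,y)\in T$, then $y\succ x$ does not hold.
\end{enumerate}
Conversely, the axiom holds if there is a \emph{height} function into $\Nat$ that strictly decreases along $S$ and does not increase along $T$.

In cases (3) and (4) we use two axioms $\ord(S_1,T_1)$ and $\ord(S_2,T_2)$, with orders $\succ_1$ and $\succ_2$. A \emph{ruler} is a finite set that can be listed as $b_0,\dots,b_m$ with $b_i\succ_1b_j$ and $b_j\succ_2b_i$ whenever $i<j$. By (O2),
\begin{equation}\label{eq:ruler}
\text{if $x$ and $y$ lie in one ruler and $(x,y)\in T_1\cap T_2$, then $x=y$.}
\end{equation}

The \emph{torus axioms} for a set $A$ say that $h,h',v,v'$ are subsets of $A\times A$ and that every element of $A$ has a successor in each of them. They also add the expression $hh'+vv'+hvh'v'$ to both $T_1$ and $T_2$.

\begin{lem}\label{lem:torus}
If the torus axioms hold and $A$ is a ruler, then $h$ and $v$ are commuting permutations of $A$.
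\end{lem}

\begin{proof}
By \eqref{eq:ruler}, the three words are contained in the identity. So each $h$-successor of $x$ has $x$ as its only $h'$-successor. The sets of $h$-successors of the elements of $A$ are thus non-empty and pairwise disjoint. As $A$ is finite, $h$ is a permutation with inverse $h'$. The same holds for $v$ and $v'$. The third word now says that $h$ and $v$ commute.
\end{proof}

Conversely, if $A$ is arranged as a torus, with $h'=h^{-1}$ and $v'=v^{-1}$, the three words are the identity on $A$. Height functions for the two order axioms then remain valid.

\subsection{Case (3): a ruler of doubly exponential length}

Choose $\beta\in I\cap H$. Let $M$ run in doubly exponential time. Choose an even number $L$ with polynomially many bits such that $m=2^{L/2}$ is large enough for Fact~\ref{fact:domino}. Every element stores a \emph{level} in $\{0,\dots,L\}$ in binary. Let $A_i$ be the set of elements of level $i$. The relations $f_0$ and $f_1$ have carrier $\gamma$, and all others have carrier $\beta$. The axioms are as follows.
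\begin{itemize}
\item $A_0=\{o\}$. The relations $f_0,f_1$ are partial functions that raise the level by one. Every element other than $o$ has an $f_0$- or an $f_1$-predecessor.
\item The relation $c$ raises the level by one. Every element of level less than $L$ has a $c$-successor in $P$ and one outside $P$.
\item The relation $u$ lowers the level by one. Every element other than $o$ has a $u$-successor.
\item $\ord(S_1,T_1)$ and $\ord(S_2,T_2)$, where
\[
S_1=u^*\,\bar P\,u\,c\,P\,c^*,\qquad S_2=u^*\,P\,u\,c\,\bar P\,c^*,\qquad T_1=T_2=c\,u .
\]
\end{itemize}

\begin{lem}\label{lem:tree}
In every model of these axioms, $A_L$ is a ruler.
\end{lem}

\begin{proof}
The first axiom gives $|A_i|\le2^i$. We show by induction on $i$ that, on $A_0\cup\dots\cup A_i$, the relation $c$ is the child relation of a complete binary tree, $u$ is its inverse, and exactly one of any two siblings is in $P$. Call that sibling the right one. It then follows that $A_i$, listed from left to right, is a ruler: if $x$ is to the left of $y$, the tree path between them shows $(x,y)\in S_1$ and $(y,x)\in S_2$.

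The claim is trivial for $i=0$. Suppose it holds for $i<L$. Let $x\in A_i$, let $y$ be a $c$-successor of $x$, and let $z$ be a $u$-successor of $y$. Then $z\in A_i$, so $z=x$ by \eqref{eq:ruler}. Hence the $2^i$ elements of $A_i$ have pairwise disjoint sets of $c$-successors, each of size at least two. Since $|A_{i+1}|\le2^{i+1}$, these sets have size exactly two and cover $A_{i+1}$. This is the claim for $i+1$.
\end{proof}

Add the torus axioms and the tiling axioms for $A_L$. If the result has a model, then $M$ accepts $x$, by Lemmas~\ref{lem:tree} and~\ref{lem:torus}. Conversely, suppose that $M$ accepts $x$. Take the complete binary tree of depth $L$, with $f_0,f_1$ the two child functions, and arrange its $m^2$ leaves as a tiled torus. The in-order numbering of the tree is a height function for $\ord(S_2,T_2)$, and the reverse numbering is one for $\ord(S_1,T_1)$. This proves \NNEXP-hardness.

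\subsection{Case (4): a ruler of arbitrary finite length}

Now $\gamma\in I$, and all relations have carrier $\gamma$. Regular expressions may thus follow any relation, but only forwards.

The elements are split into a set $A$ of \emph{beads} and a set $Y$ of \emph{probes}. The beads are meant to form a chain $b_0,b_1,\dots$ under a function $f$. Each bead $x$ is reached by its own chain of probes, whose $j$th member compares $x$ with $b_j$. The relations are typed by
\[
f,g\subseteq A\times A,\qquad \rin\subseteq A\times Y,\qquad \rout,\rsub\subseteq Y\times A,\qquad \rpr\subseteq Y\times Y,
\]
and the remaining axioms are as follows.
\begin{enumerate}[(B1)]
\item $o$ is a bead and $f$ is a partial function. Every other bead has an $f$-predecessor and a $g$-successor.
\item Every probe has an $\rin$-predecessor and an $\rout$-successor.
\item Every bead has a $\rsub$-predecessor that has $o$ as an $\rin$-predecessor.
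\item If a bead has an $f$-successor, then each of its $\rin$-successors has a $\rpr$-predecessor.
\item $\ord(S_1,T_1)$ and $\ord(S_2,T_2)$, where
\begin{align*}
S_1&=\rin\;P\;\rpr^*\,\rsub, & T_1&=\rin\;\rout+f\,S_2,\\
S_2&=g+\rin\;\rpr\;\rout, & T_2&=\rin\;\rout+\rin\;\bar P\;\rpr^*\,\rsub .
\end{align*}
\end{enumerate}

\begin{lem}\label{lem:beads}
In every model of these axioms, $A$ is a ruler.
\end{lem}

\begin{proof}
We construct distinct beads $b_0=o$, $b_{j+1}=f(b_j)$. Write $A_j=\{b_0,\dots,b_j\}$. We maintain that, for every bead $x\notin A_j$,
\begin{itemize}
\item[(a$_j$)] $x\succ_2b_j$;
\item[(b$_j$)] some probe $y$ satisfies $(b_j,y)\in\rin$ and $(y,x)\in\rpr^*\,\rsub$;
\item[(c$_j$)] $b_j\succ_1x$.
\end{itemize}
The third statement follows from the first two. If $y\notin P$, then $(b_j,x)\in T_2$, contradicting (a$_j$) and (O2). So $y\in P$ and $(b_j,x)\in S_1$.

By (B1) and (O1), every bead has a $g$-path to $o$. This gives (a$_0$), and (B3) gives (b$_0$).

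Assume the three statements for $0,\dots,j$. They imply that $A_j$ is a ruler, so we are done if $A_j=A$. Otherwise we first show:
\begin{equation}\label{eq:next}
\text{if a bead $x\notin A_j$ has an $S_2$-successor in $A_j$, then $x=f(b_j)$.}
\end{equation}
Let $b_i$ be that successor, and let $z$ be an $f$-predecessor of $x$. Then $(z,b_i)\in T_1$, so $z\in A_i$ by (c$_i$) and (O2). Since $f$ maps $b_0,\dots,b_{j-1}$ into $A_j$, we must have $z=b_j$. This proves \eqref{eq:next}.

By \eqref{eq:next}, the $g$-path to $o$ from any bead outside $A_j$ enters $A_j$ from $f(b_j)$. Hence $b_{j+1}=f(b_j)$ exists and lies outside $A_j$, and (a$_{j+1}$) holds.

For (b$_{j+1}$), let $x\notin A_{j+1}$ be a bead and take $y$ from (b$_j$). Let $z$ be an $\rout$-successor of $y$. Then $(b_j,z)\in T_1\cap T_2$. By (a$_j$) and (O2) we have $z\in A_j$, and so $z=b_j$ by \eqref{eq:ruler}. By (B4) and (B2), $y$ has a $\rpr$-predecessor $y'$, which has an $\rin$-predecessor $z'$. Thus $(z',b_j)\in S_2$. No element of $A_j$ is $\succ_2$-above $b_j$, so $z'\notin A_j$. Now \eqref{eq:next} gives $z'=b_{j+1}$, and $y'$ witnesses (b$_{j+1}$).

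The construction stops by (O1), because $b_0\succ_1b_1\succ_1\cdots$.
\end{proof}

For every $d\ge0$ the axioms have a model with beads $0,\dots,d$ and $o=0$. Let $f(j)=j+1$ for $j<d$, and $g=f^{-1}$. The probes are all pairs $(j,x)$ of beads, and $P$ holds of those with $j<x$. The other relations are
\[
j\xrightarrow{\ \rin\ }(j,x)\xrightarrow{\ \rout\ }j,\qquad (j+1,x)\xrightarrow{\ \rpr\ }(j,x),\qquad (0,x)\xrightarrow{\ \rsub\ }x .
\]
On beads, $S_1$ is $<$, $T_1$ is equality, $S_2$ is $g$, and $T_2$ is $\ge$. So $j\mapsto d-j$ and $j\mapsto j$, extended arbitrarily to probes, are height functions.

Let $M$ accept a $\Sigma^0_1$-complete set, and add the torus axioms and the tiling axioms for $A$. If the result has a model, then $M$ accepts the input, by Lemmas~\ref{lem:beads} and~\ref{lem:torus}. If $M$ accepts it, take the model above with $d+1=m^2$ for a large $m$, and arrange the beads as a tiled torus. This proves $\Sigma^0_1$-hardness.

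\begin{rem}
In the intended models for cases (3) and (4), the starred relations $u$, $c$ and $\rpr$ have no infinite paths. We may therefore translate stars with $\mu$ instead of $\nu$ in Lemma~\ref{lem:spec}. This only strengthens the sentence, and keeps it true in the intended models. Both lower bounds thus hold for sentences without greatest fixpoints, and in particular for alternation-free ones.
\end{rem}

\subsection{Case (5): well-foundedness on an infinite grid}

Now $\gamma^-\in I$, and all relations have carrier $\gamma$. Regular expressions may follow any relation, but only backwards. Let $s,h,h',v,v'$ be partial functions, and let $W=\{hh',\,vv',\,hvh'v'\}$. For a word $w$, write $w^-$ for the reversed word of inverses. We require:
\begin{itemize}
\item $s$, $h$ and $v$ are total, and every element other than $o$ has an $s$-predecessor;
\item every element has a $w$-predecessor, for each $w\in W$;
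\item every element with an $h'$-successor has an $h$-predecessor, and likewise for $v'$ and $v$;
\item $\ord\bigl(s^-,\sum_{w\in W}w^-\bigr)$.
\end{itemize}

\begin{lem}\label{lem:grid}
In every model of these axioms, $h'$ and $v'$ are the converses of $h$ and $v$, and $hv=vh$.
\end{lem}

\begin{proof}
By (O1), the elements are $o,s(o),s^2(o),\dots$, without repetition. Identify them with $\Nat$, so that $\succ$ is $>$. Each $w\in W$ is a partial function onto $\Nat$, and $w(x)\ge x$ by (O2). By induction on $y$, the only possible $w$-preimage of $y$ is $y$. So $w$ is the identity. With the third axiom, the first two words show that $h'$ and $v'$ are the converses of $h$ and $v$. The third word then gives $hv=vh$.
\end{proof}

By the normal form theorem \cite{Rog67}, every $\Sigma^1_2$ set of numbers can be written as
\[
\{x\mid\text{for some $X\subseteq\Nat$, the tree $\mathcal T_x^X$ has no infinite branch}\},
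\]
where $\mathcal T_x^X\subseteq\Nat^*$ is decidable relative to $X$, uniformly in $x$ and $X$. Fix such a set and a number $x$.

Consider a Turing machine with a one-way infinite tape and two special markers on an extra track. A configuration \emph{displays} $(i,i')$ if the first marker is on cell $i$ and the second on cell $i'$. Let $M_x$ be the following nondeterministic machine, started on the empty tape. It runs through all non-empty sequences in $\Nat^*$ and tests each for membership in $\mathcal T_x^X$, guessing and storing the bits of $X$ when they are needed. For each member it displays the pair consisting of the code of its parent and its own code, and then erases both markers. So $x$ is in our set if and only if $M_x$ has an infinite run whose displayed pairs form a relation without an infinite path.

As usual \cite{BGG97}, compute a set of tiles with an origin tile such that the tilings of $\Nat\times\Nat$ describe the infinite runs of $M_x$, the tile at $(i,j)$ giving the content of cell $i$ at time $j$. Add axioms saying that every element has exactly one tile, that tiles are compatible along $h$ and $v$, and that $o$ has the origin tile. Let $P_1$ and $P_2$ hold where the tile shows the first and the second marker, respectively. Finally, add $\wf(E)$ for
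\[
E=(v^-+v'^-)^*\,P_1\,(h^-+h'^-)^*\,P_2 .
\]
On a tiled grid, $E$ moves within a column $i$ to a row that displays some pair $(i,i')$, and then along that row to column $i'$. It therefore has an infinite path exactly if the displayed relation has one.

If $x$ is in our set, the tiled grid of a suitable run is a model, with $s$ any enumeration that starts at the origin. Conversely, take any model. By Lemma~\ref{lem:grid}, the map $(i,j)\mapsto h^i(v^j(o))$ preserves moves in all four directions. It pulls the tiles back to a tiling of $\Nat\times\Nat$, and it maps $E$-paths of that tiling to $E$-paths of the model. So the corresponding run displays no infinite path. This proves $\Sigma^1_2$-hardness.

\section{Deciding the existence of forest markings}\label{sec:automata}

It remains to prove Theorem~\ref{thm:algo} and Lemma~\ref{lem:feasible}. As observed in \cite{BLMV08}, paths that pass through roots infinitely often must be checked too. Following them with an alternating automaton would take states for every root, and hence time exponential in $\ell$. We certify them by finite data instead.

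Let $Z$ be a finite set of positions of a marking. A \emph{gauge} for $Z$ assigns numbers $\kappa_1(z),\dots,\kappa_n(z)\in\{0,\dots,2|Z|\}$ to every position $z$ such that:
\begin{itemize}
\item all $\kappa_i(z)$ are odd for $z\in Z$;
\item for every step from $z$ to $z'$ and every $i$ with $2i-1\le\Omega(z)$, we have $\kappa_i(z)\ge\kappa_i(z')$, with strict inequality if $2i-1=\Omega(z)$ and $\kappa_i(z)$ is odd.
\end{itemize}

\begin{lem}\label{lem:gauge}
A marking is sound if and only if it has a gauge for $Z$ and all infinite paths that avoid $Z$ are good.
\end{lem}

\begin{proof}
Given a ranking, let $V_i=\{\rho_i(z)\mid z\in Z\}$ and put
\[
\kappa_i(z)=|\{\eta\in V_i\mid\eta<\rho_i(z)\}|+|\{\eta\in V_i\mid\eta\le\rho_i(z)\}| .
\]
This number is monotone in $\rho_i(z)$, is odd exactly if $\rho_i(z)\in V_i$, and drops whenever the rank drops from a value in $V_i$. So it is a gauge.

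Conversely, suppose that an infinite path has least recurring priority $2i-1$. None of its suffixes is good, so it visits $Z$ infinitely often. Along it, $\kappa_i$ is eventually non-increasing, hence eventually constant. The constant is odd because of the visits to $Z$. But then the next position of priority $2i-1$ forces a drop, a contradiction.
\end{proof}

We need two results on automata over infinite binary trees. First, a two-way alternating parity automaton with at most $m$ states and priorities can be turned into an equivalent nondeterministic parity automaton with $2^{m^{O(1)}}$ states and $m^{O(1)}$ priorities, in time polynomial in the alphabet size and in $2^{m^{O(1)}}$ \cite{Var98}. Second, emptiness of a nondeterministic parity automaton of size $s$ with $d$ priorities can be decided in time $s^{O(d)}$ \cite{EJ88}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We apply Lemma~\ref{lem:gauge} to the set $Z$ of positions at roots, so $|Z|\le\ell n$. Guess the roots with their propositions, nominals, types and gauge values, and the arcs between roots with their marks. This takes $(n+\ell)^{O(1)}$ bits. Check all conditions that concern only these data: (F1), uniqueness of nominals, (M1), legality of marks, and the gauge conditions.

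What remains can be done for each tree separately. Indeed, links end at roots, whose data are now fixed. Their reverses count for neither (M2) nor (M3). A path that avoids $Z$ stays within one tree.

Fix a root $r$. Represent its tree by a labelled tree of degree at most $2B$, in which a link $(x,\alpha,r')$ appears as an extra leaf below $x$ that carries the name and the guessed data of $r'$. The label of a node records its propositions, type and gauge values, the program and both marks of the arc from its parent, and whether that parent is $r$. There are $(\ell+1)^{n^{O(1)}}$ labels. To exclude repeated arcs, we require that the links of a node are listed in strictly increasing order of $(\alpha,r')$, and that no link repeats the arc to the parent. We encode this tree as a binary tree by first children and next siblings, flagging first children and padding with dummy nodes.

Except for the goodness of paths that avoid $Z$, every requirement concerns only one node and its list of children. It can be checked by scanning that list while remembering the label of the node, the last link seen, the number of children, and one counter for each modality. At $r$ the counters start with the contribution of the guessed arcs. At any other state they start with that of the arc to the parent. All counts are bounded by $2B+1$. So a nondeterministic automaton $\mathcal A_1$ with $(\ell+1)^{n^{O(1)}}$ states and a trivial acceptance condition checks these requirements.

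A two-way automaton $\mathcal A_2$ with $O(n)$ states checks the paths. It starts a copy at every position outside $Z$ and universally follows all steps that stay outside $Z$. It keeps the current formula as its state, with priority given by $\Omega$. The auxiliary states that start the copies and walk along sibling lists have priority $2n$. Sibling lists are finite in trees accepted by $\mathcal A_1$. On those trees, therefore, $\mathcal A_2$ accepts exactly if all infinite paths that avoid $Z$ are good.

Make $\mathcal A_2$ nondeterministic and take its product with $\mathcal A_1$. The product has size $(\ell+1)^{n^{O(1)}}$ and $n^{O(1)}$ priorities. Testing it for emptiness, for each of the at most $\ell$ roots, takes time $(\ell+1)^{n^{O(1)}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Use the same two automata for a single tree, without links and with $Z=\emptyset$, so that $\mathcal A_2$ follows all paths. The first three conditions in the definition of feasibility are local and are checked by $\mathcal A_1$. The running time is $2^{n^{O(1)}}$.
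\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

Inverses, counting, nominals and least fixpoints cause undecidability only when all four meet on one atomic program, and then they always do. If the first three never meet, satisfiability is no harder than in the plain $\mu$-calculus.

The result applies to description logics with general axioms. A sentence $\chi$ can be made to hold everywhere by adding $\bigwedge_o\dia{b}o\wedge\nu y.(\chi\wedge\bigwedge_\alpha[\alpha]y)$, where $b$ is a fresh program and $\alpha$ ranges over all programs, including $b$ and all inverses. This makes no further program counted or inductive. Hence $\mathcal{ALCOIQ}$ with general axioms and fixpoints is \NNEXP-complete if no role is both counted and inductive, where a role is identified with its inverse. This resembles the rule by which OWL forbids counting on transitive roles.

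Our profiles say along which programs a fixpoint may recurse, and nothing about its shape. The classification therefore does not cover logics that allow only transitive closure on critical programs, such as those of \cite{JLZ20}. Nor does it cover role hierarchies or satisfiability in finite structures.

\end{document}
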